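# Optimal fidelity of oscillator-encoded qubits subjected to Gaussian processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit can be placed in any two-dimensional subspace of one or several harmonic oscillators and, after a Gaussian process, be read out from any other. The average fidelity is known for the subspace spanned by the Fock states $|0\rangle$ and $|1\rangle$. In this paper we maximize it over all input and output subspaces, without active error correction and with no restriction on energy or Gaussianity. Whenever a single-mode process lets some encoding exceed the fidelity $(7+\sqrt5)/12\approx0.77$, the maximum is a closed expression in two determinants of the measured moments, and squeezed Fock states attain it. Above $5/6$, entanglement between several modes brings no improvement. Some threshold is necessary, since at strong loss another encoding wins with fidelity $0.68$. We also obtain exact optima for qudits.

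## I. Introduction

Light modes, microwave resonators and spin ensembles store and transport qubits, and their imperfections are often Gaussian. The simplest encoding uses the Fock states $|0\rangle$ and $|1\rangle$. Its average fidelity was found for symmetric gain and noise by Sherson *et al.* [1], and for a general single-mode Gaussian process by Julsgaard and Mølmer [2], who also optimized the phase of the output basis. This encoding has since become the break-even reference of bosonic error correction, where it plays the role of the best uncorrected qubit [3]. Fock qudits play the same role in higher dimensions [4].

Several results bear on whether it is the best choice. Teleportation fidelities have been optimized over the gain [5] and over local Gaussian operations [6]. For random displacements, Caves and Wódkiewicz showed that the single best-preserved state is coherent [7]. Majorization theorems identify the least noisy outputs of phase-insensitive processes [8,9]. As we shall see, they control the population that remains in a code, but they give a sharp bound on its coherence only at unit gain. We know of no earlier determination of the optimal qubit encoding at finite loss or gain.

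Here we ask for the largest average fidelity that any encoding can reach through a given Gaussian process. Arbitrary unitary operations are allowed before and after the process. As in Ref. [2], population outside the readout subspace counts as an error. Active recovery, with which other codes outperform the Fock qubit [10], is therefore excluded. The answer is Eq. (24) below.

In Sec. II we reduce the process to two parameters and express the fidelity of a general encoding. In Sec. III we derive the optimum for qubits and then for qudits. Section IV gives examples, including a failure of the Fock encoding, and Sec. V summarizes.

## II. Parametrizing the process and the encoding

A single-mode Gaussian process $E$ multiplies the mean quadratures by a real $2\times2$ matrix $A$. It maps the covariance matrix as $\gamma\to A\gamma A^T+\gamma_F$, where the vacuum has $\gamma=1$. A constant displacement can be absorbed in the readout. Coherent input states determine $A$ and $\gamma_{\rm out}$, and hence $\gamma_F=\gamma_{\rm out}-AA^T$. Only two numbers will matter:

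$$\kappa=\det A,\qquad \nu=\sqrt{\det\gamma_F}\ \ge|1-\kappa|. \tag{1}$$

For $\kappa\le0$ the process is entanglement breaking [11], so no qubit encoding exceeds the classical fidelity $2/3$ [12]. We take $\kappa>0$ from now on.

For $\gamma_F>0$ the matrices

$$M_{\rm out}=(\gamma_F/\nu)^{1/2},\qquad M_{\rm in}=\sqrt\kappa\,A^{-1}M_{\rm out} \tag{2}$$

have unit determinant and thus describe Gaussian unitaries. Applying $M_{\rm in}$ before the process and $M_{\rm out}^{-1}$ after it gives the canonical form $A=\sqrt\kappa$, $\gamma_F=\nu$ [11]. For $\gamma_F=0$ we take $M_{\rm out}=1$. If $\gamma_F$ has rank one, then $\kappa=1$ and squeezing makes the noise arbitrarily small. The optimal fidelities below then equal one and hold as suprema.

The canonical process is a pure loss $\mathcal L_{\eta_1}$ followed by a quantum-limited amplifier $\mathcal A_{1/\eta_2}$ of gain $1/\eta_2$, where

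$$\eta_2=\frac{2}{1+\kappa+\nu},\qquad \eta_1=\kappa\eta_2 . \tag{3}$$

Both numbers lie in $(0,1]$, and we write $g_i=\sqrt{\eta_i}$.

Let $n$ modes each undergo the process, and let $\mathcal L$ and $\mathcal A$ act on all of them. An encoding of a $d$-level system is a pair of isometries $V,W$ from $\mathbb C^d$ into the $n$-mode space. Its fidelity is the uniform average over pure states

$$F=\int d\psi\,\langle\psi|W^\dagger E^{\otimes n}(V|\psi\rangle\langle\psi|V^\dagger)W|\psi\rangle . \tag{4}$$

The unitaries (2) can be absorbed in $V$ and $W$, so we may assume the canonical form. The adjoint of the amplifier is $\mathcal A_{1/\eta}^\dagger=\eta^n\mathcal L_\eta$ [9], and therefore

$$F=\eta_2^n\int d\psi\ \mathrm{Tr}\big[\mathcal L_{\eta_1}(V|\psi\rangle\langle\psi|V^\dagger)\,\mathcal L_{\eta_2}(W|\psi\rangle\langle\psi|W^\dagger)\big]\le\eta_2^n. \tag{5}$$

Loss is described by the isometry $U_\eta$ that replaces each $a^\dagger$ by $\sqrt\eta\,a^\dagger+\sqrt{1-\eta}\,e^\dagger$, where $e$ is an environment mode. Each unit vector $\phi$ of the environment defines an operator $K_\phi=\langle\phi|U_\eta$, and each orthonormal basis gives a set of Kraus operators. Call these $K_k$ for $\eta_1$ and $K'_l$ for $\eta_2$. The identity $\int d\psi\,|\langle\psi|M|\psi\rangle|^2=(\mathrm{Tr}M^\dagger M+|\mathrm{Tr}M|^2)/[d(d+1)]$ turns Eq. (5) into

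$$F=\frac{\eta_2^n\,(L+S)}{d(d+1)}, \tag{6}$$

with the population and coherence terms

$$L=\mathrm{Tr}[\mathcal L_{\eta_1}(VV^\dagger)\mathcal L_{\eta_2}(WW^\dagger)],\qquad S=\sum_{l,k}|T_{lk}|^2,\qquad T_{lk}=\mathrm{Tr}[(K'_lW)^\dagger K_kV]. \tag{7}$$

The entanglement fidelity is $\eta_2^nS/d^2$.

We can write $T=R_2^\dagger R_1$, where the columns of $R_1$ and $R_2$ are the operators $K_kV$ and $K'_lW$, regarded as vectors. In the Hilbert–Schmidt norm $\|R_i\|_2^2=d$. The singular values $\tau_0\ge\tau_1\ge\dots$ of $T$ therefore satisfy $\sum_k\tau_k\le d$, and $S=\sum_k\tau_k^2$.

For the Fock qubit, with all other modes in vacuum, $\mathcal L_\eta(VV^\dagger)=\mathrm{diag}(2-\eta,\eta)$. The matrix $T$ is diagonal with entries $1+g_1g_2$ and $\sqrt{(1-\eta_1)(1-\eta_2)}$. Hence

$$\begin{aligned}L_0&=(2-\eta_1)(2-\eta_2)+\eta_1\eta_2,\\ S_0&=(1+g_1g_2)^2+(1-\eta_1)(1-\eta_2)=2+2\eta_1\eta_2-(g_1-g_2)^2 .\end{aligned} \tag{8}$$

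## III. Derivation of the optimal fidelity

We use two published theorems.

- **(M1)** For any number of modes, the output of a quantum-limited amplifier for any input state is majorized by its output for the vacuum [8].
- **(M2)** For one mode and any projector $P$ of rank $d$, $\mathcal L_\eta(P)$ is majorized by the image of the projector on $|0\rangle,\dots,|d-1\rangle$ [9]. That image has the decreasing eigenvalues

$$q_k(\eta)=\sum_{m=k}^{d-1}\binom mk\eta^k(1-\eta)^{m-k},\qquad 0\le k<d. \tag{9}$$

### A. Singular values of the loss operators

Let $g=\sqrt\eta$. The environment receives the state $\mathcal L_{1-\eta}(\rho)$, so

$$K_\phi^\dagger K_\phi=\mathcal L_{1-\eta}^\dagger(|\phi\rangle\langle\phi|)=(1-\eta)^{-n}\mathcal A_{1/(1-\eta)}(|\phi\rangle\langle\phi|). \tag{10}$$

Denote the eigenvalues by $x_0\ge x_1\ge\dots$. We take $\eta<1$, since for $\eta=1$ the upper bounds (11), (12) and (16) are trivial. For the vacuum the operator (10) is $\eta^{\hat N}$, with $\hat N$ the total photon number. Thus (M1) gives

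$$x_0\le1,\qquad x_0+x_1\le1+\eta. \tag{11}$$

The coherence involves $\sqrt{x_0}+\sqrt{x_1}$, which Eq. (11) does not bound by the vacuum value $1+g$. We need two further estimates.

**Any number of modes.** We first show that

$$x_1\le\eta\qquad\text{for }\eta\ge\tfrac12 . \tag{12}$$

At $\eta=\frac12$, the range of $U_{1/2}$ is invariant under the swap $\Sigma$ of system and environment. Hence $U_{1/2}U_{1/2}^\dagger\le(1+\Sigma)/2$, and

$$K_\phi K_\phi^\dagger\le\tfrac12\big(1+|\phi\rangle\langle\phi|\big).$$

This proves $x_1\le\frac12$ for every $\phi$.

For larger $\eta$, write $K_\phi^\dagger K_\phi=\mathcal L_{1/2}^\dagger(H)$ with $H=\mathcal L^\dagger_{2(1-\eta)}(|\phi\rangle\langle\phi|)$. Let $h_0\ge h_1$ be the two largest eigenvalues of $H$, and let $u$ be its top eigenvector. Then $H\le h_1+(h_0-h_1)|u\rangle\langle u|$. The map $\mathcal L_{1/2}^\dagger$ is positive and unital, so the case just proved gives

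$$x_1\le h_1+\tfrac12(h_0-h_1)=\tfrac12(h_0+h_1).$$

Equation (11) at transmission $2\eta-1$ gives $h_0+h_1\le2\eta$, and Eq. (12) follows.

**One mode.** For $n=1$ and every $0<\eta<1$ we show that

$$x_{k+1}\ge\eta\,x_k\qquad\text{for all }k. \tag{13}$$

The method, tracing the commutation relation over leading singular subspaces, goes back to Giedke *et al.* [13]. Closely related bounds on Schmidt coefficients appear in Adesso's singular-value defect inequality [14].

Because $\|K_\phi-K_{\phi'}\|\le\|\phi-\phi'\|$, it suffices to treat $\phi$ with finitely many Fock components. Then $K=K_\phi=g^{\hat N}p(a)$ for a polynomial $p$. The ranges of $K$ and $K^\dagger$ lie in the domain of $\hat N$, and $aK=gKa$.

Assume $x_k>0$ and put $r=x_{k+1}/x_k\le1$. Let $P$ and $Q$ project on the first $k+1$ right and left singular vectors, so that $QK=KP$. The relation $aK=gKa$ has the off-diagonal blocks

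$$(Q^\perp aQ)(KP)=g\,(KP^\perp)(P^\perp aP),\qquad (QaQ^\perp)(KP^\perp)=g\,(KP)(PaP^\perp). \tag{14}$$

Set $\mu=\|P^\perp aP\|_2^2$ and $\mu'=\|Q^\perp aQ\|_2^2$. Tracing $[a,a^\dagger]=1$ against $P$ and $Q$ gives

$$\|PaP^\perp\|_2^2=k+1+\mu,\qquad \|QaQ^\perp\|_2^2=k+1+\mu'.$$

The nonzero singular values of $KP$ are at least $\sqrt{x_k}$, while $\|KP^\perp\|=\sqrt{x_{k+1}}$. Taking norms in Eq. (14) yields $\mu'\le\eta r\mu$ and $\eta(k+1+\mu)\le r(k+1+\mu')$. Together these give

$$\eta(k+1)+\eta\mu\le r(k+1)+\eta r^2\mu .$$

Since $r\le1$, we obtain $r\ge\eta$, which is Eq. (13).

By Eq. (10), $\sum_jx_j=1/(1-\eta)$. The numbers $w_0=x_0$ and $w_m=x_m-\eta x_{m-1}$ therefore form a probability distribution, and

$$x_j=\sum_{m\le j}w_m\eta^{j-m},\qquad (1-\eta)x_0+x_1=w_0+w_1\le1. \tag{15}$$

Define $g_*=(\sqrt5-1)/2$ and $\eta_*=g_*^2=1-g_*\approx0.382$. The property that we shall need is

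$$x_0\le1,\qquad g\,x_0+x_1\le g+g^2. \tag{16}$$

For any $n$ and $\eta\ge\frac12$, it follows from Eq. (12). For $n=1$ and $\eta\ge\eta_*$ we have $g\ge1-\eta$, and it follows by adding $(g-1+\eta)x_0\le g-1+\eta$ to the inequality in Eq. (15).

### B. The population term

The conclusion of (M2) also holds for $d=2$ and any $n$. Indeed, Eq. (11) gives

$$\langle\phi|\mathcal L_\eta(P)|\phi\rangle=\mathrm{Tr}[P\,\mathcal L_\eta^\dagger(|\phi\rangle\langle\phi|)]\le2-\eta .$$

The trace of $\mathcal L_\eta(P)$ is two, so its spectrum is majorized by $(2-\eta,\eta)$.

For positive operators, $\mathrm{Tr}XY$ is at most the scalar product of the ordered spectra, and this product is monotone under majorization. We apply this to $L$ and to $S=\mathrm{Tr}[R_1R_1^\dagger R_2R_2^\dagger]$. Here $R_1^\dagger R_1$ is the transpose of $\mathcal L_{1-\eta_1}(VV^\dagger)$, and similarly for $R_2$. For $n=1$ or $d=2$ we obtain

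$$L\le\sum_kq_k(\eta_1)q_k(\eta_2),\qquad S\le\sum_kq_k(1-\eta_1)q_k(1-\eta_2). \tag{17}$$

For qubits this reads

$$L\le L_0,\qquad S\le2+2\eta_1\eta_2=S_0+(g_1-g_2)^2. \tag{18}$$

Majorization thus settles the population term. It settles the coherence term only for $\kappa=1$.

### C. The coherence term

We now show that $S\le S_0$ for $d=2$. The argument assumes only $\|R_i\|_2^2=2$ and that the two families of loss operators satisfy Eq. (16) with numbers $g_1,g_2\in[g_*,1]$. In this subsection $\eta_i$ stands for $g_i^2$. By symmetry we may take $g_1\le g_2$.

Choose the environment bases so that $T_{00}=\tau_0$ and the remaining entries in the first row and column of $T$ vanish. Let $x_0\ge x_1$ and $x_0'\ge x_1'$ now denote the squared singular values of $K_0V$ and $K_0'W$. Restriction to a subspace cannot increase singular values, so both pairs satisfy Eq. (16). Put $z=2-x_0-x_1$ and $z'=2-x_0'-x_1'$. Von Neumann's trace inequality, and the Cauchy–Schwarz inequality for the entries with $k,l\ge1$, give

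$$\tau_0\le\sqrt{x_0x_0'}+\sqrt{x_1x_1'},\qquad S\le\tau_0^2+zz'. \tag{19}$$

**The case $\tau_0\le1+g_2/2$.** Since $\sum_k\tau_k\le2$, we have

$$S\le(1+g_2/2)^2+(1-g_2/2)^2=2+\eta_2/2 .$$

This is less than $S_0$, because $g_1^2+g_1\ge1$ implies

$$\frac{S_0-2}{\eta_2}=2g_1^2-\Big(1-\frac{g_1}{g_2}\Big)^2\ge g_1^2+2g_1-1\ge g_1>\frac12 .$$

**The case $\tau_0>1+g_2/2$.** We first bound $z$. By Eq. (16),

$$\big(\sqrt{x_0'}+\sqrt{x_1'}\big)^2\le(1+g_2)(x_0'+x_1'/g_2)\le(1+g_2)^2 .$$

Together with $x_0'\le1$ and $x_0\ge x_1$, Eq. (19) then gives $\tau_0\le\sqrt{x_0}+g_2\sqrt{x_1}$. Hence $g_2(\sqrt{x_1}-\frac12)>1-\sqrt{x_0}\ge0$. It follows that $\sqrt{x_0}+\sqrt{x_1}>\frac32$, and so $x_0+x_1>\frac98$. Consequently

$$z<\frac78<\frac32\,g_1\le\frac{g_1}{g_2}\,\tau_0 . \tag{20}$$

Next, introduce the nonnegative slacks in Eq. (16),

$$\alpha=1-x_0,\qquad\beta=g_1+\eta_1-g_1x_0-x_1,$$

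and define $\alpha',\beta'$ in the same way from $x_0',x_1'$ and $g_2$. Then $z=1-\eta_1+\epsilon$ and $z'=1-\eta_2+\epsilon'$, with

$$\epsilon=(1-g_1)\alpha+\beta,\qquad\epsilon'=(1-g_2)\alpha'+\beta'. \tag{21}$$

The arithmetic–geometric mean inequality applied to Eq. (19) gives

$$2\tau_0\le x_0+x_0'+\frac{g_2}{g_1}x_1+\frac{g_1}{g_2}x_1'=2(1+g_1g_2)-\delta-\delta',$$

where

$$\delta=(1-g_2)\alpha+\frac{g_2}{g_1}\beta,\qquad\delta'=(1-g_1)\alpha'+\frac{g_1}{g_2}\beta'. \tag{22}$$

Using $b^2-\tau_0^2\ge2\tau_0(b-\tau_0)$ with $b=1+g_1g_2$, we find

$$S-S_0\le\big[(1-\eta_2)\epsilon-\tau_0\delta\big]+\big[z\epsilon'-\tau_0\delta'\big]. \tag{23}$$

Neither bracket is positive. For the first, $(1+g_2)(1-g_1)\le1$ and $g_2/g_1\ge1$ give $(1-\eta_2)\epsilon\le\delta$, and $\tau_0>1$. For the second, $\delta'\ge(g_1/g_2)\epsilon'$, and Eq. (20) applies. This proves $S\le S_0$.

### D. The optimal qubit fidelity

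Inserting $L\le L_0$ and $S\le S_0$ in Eq. (6), we arrive at our main result. **The maximum of the average qubit fidelity over all encodings $V$ and readouts $W$ is**

$$\boxed{F_{\rm opt}=\frac{\eta_2^n}{6}\Big[6-3(\eta_1+\eta_2)+2\sqrt{\eta_1\eta_2}+4\eta_1\eta_2\Big]} \tag{24}$$

**in each of the following cases:**

1. $n=1$ and $\eta_1,\eta_2\ge\eta_*$, that is, $1+\kappa+\nu\le(3+\sqrt5)\min(1,\kappa)$;
2. any $n$ and $\eta_1,\eta_2\ge\frac12$;
3. any $n$ and $\kappa=1$, with arbitrary noise.

The maximum is attained by the states $|0\rangle,|1\rangle$ of one mode, with the other modes in vacuum, transformed by $M_{\rm in}$ at the input and by $M_{\rm out}$ at the output. The same choice maximizes the entanglement fidelity.

For $n=1$, Eq. (24) equals the symmetric formula of Refs. [1,2] at gain $\sqrt\kappa$ and variance $(\kappa+\nu)/2$. That formula is thus the exact optimum for general asymmetric processes as well. Since $\eta_2\le1$, additional modes never help.

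Outside these ranges, no encoding performs well. Consider first $n=1$. If $\eta_2<\eta_*$, then $F<\eta_*$ by Eq. (5). If $\eta_1<\eta_*$, Eq. (15) shows that the first family of loss operators satisfies Eq. (16) with $g=g_*$. The second always satisfies it with $g=1$. Section III C then gives $S\le(1+g_*)^2$. Also, $\eta_2L_0\le\eta_2(4-2\eta_2)\le2$. Outside case 1, therefore,

$$F\le\frac{2+(1+g_*)^2}{6}=\frac{7+\sqrt5}{12}\approx0.77\qquad(n=1). \tag{25}$$

For general $n$, Eq. (18) gives $6F\le\eta_2^n[5+(2\eta_1-1)(2\eta_2-1)]$. Outside case 2 this implies $F\le5/6$, the fidelity of optimal qubit cloning [15].

The result can therefore be stated with no assumption on the parameters. **For any single-mode Gaussian process, if some encoding exceeds $(7+\sqrt5)/12$ on one mode, or $5/6$ on $n$ modes, then the corresponding optimum is given by Eq. (24).**

### E. Qudits

For $\kappa=1$ we have $\eta_1=\eta_2=\eta$, and the lowest $d$ Fock states saturate both bounds in Eq. (17). For one mode, (M2) thus gives directly

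$$F_{\rm opt}=\frac{\eta}{d(d+1)}\sum_{k<d}\big[q_k(\eta)^2+q_k(1-\eta)^2\big]. \tag{26}$$

The estimates of Sec. III A also cover quantum-limited loss and gain. Here one of the $\eta_i$ equals one, and we call the other $\eta=g^2$. Then $L\le d$. The matrix $T$ has rank one, so by von Neumann's inequality $\sqrt S=\tau_0\le\sum_{j<d}\sqrt{x_j}$, with the eigenvalues (10) for some $\phi$.

For $\eta\ge\frac12$, Eq. (12) bounds this sum by $1+(d-1)g$. For $n\ge d-1$ it follows that

$$F_{\rm opt}=\eta_2^n\,\frac{d+[1+(d-1)g]^2}{d(d+1)}\qquad(\eta\ge\tfrac12). \tag{27}$$

The optimal code consists of the vacuum and $d-1$ single-photon states.

For one mode, put $G_k=\sum_{j<k}g^j$. The Cauchy–Schwarz inequality and Eq. (15) give

$$S\le G_d\sum_{j<d}x_jg^{-j}=G_d\sum_{m<d}w_m\,g^{-m}G_{d-m}.$$

For $1\le m<d$ we have

$$g^mG_d-G_{d-m}=G_m\,(g^{d-m}+g^d-1).$$

This is nonnegative for all such $m$ when $g^{d-1}+g^d\ge1$. In that case $S\le G_d^2$, and

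$$F_{\rm opt}=\eta_2\,\frac{d+G_d^2}{d(d+1)}\qquad(n=1,\ \ g^{d-1}+g^d\ge1). \tag{28}$$

The optimal code consists of the lowest $d$ Fock states.

In both cases the stated code attains the bound. It is mapped into itself by loss, so $L=d$. The vacuum Kraus operator $g^{\hat N}$ contributes the stated value to $S$.

## IV. Examples

### A. Damping by a thermal bath

For energy decay rate $\Gamma$ and bath occupation $\bar N$, we have $\kappa=e^{-\Gamma t}$ and $1/\eta_2=1+\bar N(1-e^{-\Gamma t})$. The process is already canonical in the rotating frame. By case 1, the ordinary Fock qubit is the best uncorrected encoding at all times up to

$$\Gamma t=\ln\Big[1+\frac{1+\sqrt5}{2(1+\bar N)}\Big]. \tag{29}$$

At zero temperature this is $0.96$ photon lifetimes. For loss and thermal noise, this justifies the break-even reference of Ref. [3] at finite storage times. Equation (28) does the same for the Fock qudits of Ref. [4] under pure loss.

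### B. Unequal gains and variances

For $A=\mathrm{diag}(g_x,g_p)$ and output variances $\sigma_x^2,\sigma_p^2$ along the same axes,

$$\kappa=g_xg_p,\qquad\nu=\sqrt{(2\sigma_x^2-g_x^2)(2\sigma_p^2-g_p^2)}. \tag{30}$$

Reference [2] shows how the Fock fidelity falls with the asymmetry $\varepsilon$ in the family $g_{x,p}=g_0\varepsilon^{\pm1}$, $\sigma_{x,p}^2=\sigma_0^2\varepsilon^{\pm2}$. Both numbers in Eq. (30) are independent of $\varepsilon$. The entire decrease can therefore be removed. For the parameters considered there, no encoding exceeds the value at $\varepsilon=1$.

As a second illustration, take $g_x=g_p=0.9$ and $\gamma_F=\mathrm{diag}(1.9,\,0.019)$, which describes loss into a vacuum squeezed by 10 dB. The formula of Ref. [2] gives $F\approx0.68$ for the Fock qubit. Here $\eta_1=0.81$ and $\eta_2=1$, so the exact optimum is $F_{\rm opt}=0.935$.

### C. Strong loss

The restrictions on the parameters cannot simply be dropped. Consider pure loss of transmission $\eta=g^2$ on one mode. Encode in $|1\rangle,\dots,|d\rangle$ and read out from $|0\rangle,\dots,|d-1\rangle$. Only the loss of exactly one photon contributes to $S$, and

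$$L=d-\eta^d,\qquad S=(1-\eta)\Big(\sum_{j<d}\sqrt{j+1}\,g^j\Big)^2. \tag{31}$$

For a qubit at $\eta=0.19$, this gives $F\approx0.680$, whereas the Fock qubit gives $0.677$. The constant $0.77$ in Eq. (25) therefore cannot be lowered to $0.68$. At $\eta=1/6$ the shifted code gives $0.674$ and beats the classical limit, while the Fock qubit, at $0.664$, does not.

For qudits, put $g=e^{-\theta/d}$ and let $d\to\infty$. The condition in Eq. (28) becomes $\theta\le\ln2$. The fidelities of the shifted and Fock codes tend to

$$2\theta\Big(\int_0^1\sqrt u\,e^{-\theta u}du\Big)^2\qquad\text{and}\qquad\Big(\int_0^1e^{-\theta u}du\Big)^2,$$

respectively. Their ratio tends to $\pi/2$ as $\theta\to\infty$. The allowed loss $1-\eta=O(1/d)$ in Eq. (28) thus has the correct order in $d$.

## V. Summary

We have maximized the average qubit fidelity of a Gaussian process over all input and output subspaces. The optimum, Eq. (24), depends on two determinants that can be measured with coherent states, and it is attained by squeezed Fock states. It applies to every single-mode process on which a fidelity above $0.77$ is possible, and to any number of parallel uses above $5/6$. In these ranges, a higher fidelity requires operations beyond unitary encoding and decoding on the modes. Equations (26)–(28) give exact optima for qudits.

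Three questions remain open. The smallest fidelity above which squeezed Fock qubits are always optimal lies between $0.68$ and $0.77$, but we have not determined it. For $d\ge3$ with both $\kappa\ne1$ and excess noise, we have only the single-mode bound (17). We have also not treated different or correlated processes on different modes.
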